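\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}

\begin{document}

\title{{\bf Probabilistic cellular automata\\ and hidden Markov invariant measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a probabilistic cellular automaton (PCA) on $\{0,1\}^{\Z}$ in which each cell looks at itself and at its right neighbor. Three classical conditions on its four parameters produce a Bernoulli or a Markov invariant measure. We prove that, for positive rates, no other case appears if one allows Markov chains of any order, hidden Markov chains, or arbitrary products of finite matrices. On two planes of the parameter space, the proof needs the hidden transition matrix to be invertible. When a Bernoulli measure is invariant, the lines of the space-time diagram are known to be i.i.d.\ in all directions but one. We show that the remaining line is not a hidden Markov chain, except in two obvious cases. Finally, for any alphabet and neighborhood, a positive-rates PCA has at most one hidden Markov invariant measure.
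\end{abstract}

\tableofcontents

\section{Introduction}

A probabilistic cellular automaton (PCA) updates a bi-infinite row of letters in discrete time. All the cells are redrawn at once and independently, each from a law that depends on a few neighboring cells. Such a dynamics always has an invariant measure, but this measure can seldom be written down. The standard reference is \cite{toom}.

\medskip

The simplest PCA have two letters and two neighbors, hence four parameters. Belyaev, Gromak and Malyshev \cite{bel} found those which preserve a Bernoulli measure or a Markov chain of order one. Mairesse and Marcovici \cite{MM} gave a new proof of the Bernoulli criterion, and showed that the stationary space-time diagram is then i.i.d.\ along every direction, with at most one exception. They asked whether the invariant measure has an explicit description for other values of the parameters, and whether the law of the exceptional line has one. Later work extended the criteria to larger alphabets \cite{CM,casse} and to memory two \cite{CMa}, and proved exponential ergodicity for all positive-rates PCA with a Bernoulli invariant measure \cite{MT}.

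The natural next candidates are the measures whose cylinder probabilities are products of finite matrices. We call them measures of \emph{finite rank}. They include the Markov chains of every order and all the hidden Markov chains. For matrices of a given size, invariance is a finite system of polynomial equations. Our goal is to treat all sizes at once.

\medskip

First, we show that a positive-rates PCA has at most one invariant measure of finite rank (Theorem \ref{th-unique}). Second, for two letters and two neighbors, we show that this measure exists only under the three conditions of \cite{bel}, and is then Bernoulli or Markov of order one (Theorem \ref{th-main}). This is the main result. It holds for all positive rates outside two planes of the four-dimensional parameter space. On these two planes, we prove it only under an invertibility assumption. Third, we determine exactly when the exceptional line has finite rank, with no assumption on the rates (Theorem \ref{th-line}).

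\medskip

Section 2 contains the definitions and the uniqueness result. In Section 3, we state the main theorem and prove it for generic parameters. Section 4 deals with the lines of the space-time diagram. Section 5 completes the proof of the main theorem, and Section 6 lists what is left open.

\medskip

{\bf Notations.} For a finite alphabet $\A$, we write $\A^*$ for the set of words, $\sigma$ for the shift of $\A^{\Z}$, and $\F=\R^{\A}$. If $\mu$ is shift-invariant, $\mu[w]$ is the probability of reading the word $w$ at a given place, and $\mu(g_1\otimes\cdots\otimes g_n)=\int g_1(x_1)\cdots g_n(x_n)\,d\mu$ for $g_i\in\F$. The words \emph{ergodic} and \emph{mixing}, applied to a measure, refer to the shift.

\section{Probabilistic cellular automata and measures of finite rank}

\subsection{Definition of PCA}

\begin{defi}
Let $\theta$ be a map from $\A^{k+1}$ to the probability measures on $\A$. The \emph{PCA} $F$ of transition function $\theta$ sends a configuration $X\in\A^{\Z}$ to a random configuration $Y$ whose letters, given $X$, are independent, with $Y_i\sim\theta(X_i,\dots,X_{i+k})$. If $X\sim\mu$, the law of $Y$ is denoted by $\mu F$. The measure $\mu$ is \emph{invariant} if $\mu F=\mu$. The PCA has \emph{positive rates} if $\theta(u)(a)>0$ for all $u$ and $a$.
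\end{defi}

Iterating $F$ from an invariant measure gives a stationary \emph{space-time diagram} $(X^n_i)_{i,n\in\Z}$, where $n$ is the time.

\subsection{Measures of finite rank}

\begin{defi}
A shift-invariant probability measure $\mu$ on $\A^{\Z}$ has \emph{finite rank} if there are a finite-dimensional real vector space $V$, endomorphisms $(M_a)_{a\in\A}$, a linear form $\ell$ and a vector $\rho$ such that
\[
\mu[a_1\cdots a_n]=\ell M_{a_1}\cdots M_{a_n}\rho\qquad\text{for all words } a_1\cdots a_n .
\]
\end{defi}

We set $M_w=M_{a_1}\cdots M_{a_n}$ for $w=a_1\cdots a_n$, as well as
\[
M(g)=\sum_a g(a)M_a\quad(g\in\F),\qquad P=M(\one).
\]
The following facts are classical, see \cite{BR}, and \cite{heller,BP} for the probabilistic setting. A representation has minimal dimension if and only if the vectors $M_w\rho$ span $V$ and the forms $\ell M_w$ span $V^*$. Every representation has a minimal one as a subquotient, and two minimal representations are similar. \emph{We always work with the minimal representation.}

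We say that $\mu$ is \emph{nonsingular} if $P$ is invertible. A function of a stationary finite Markov chain has finite rank. It is nonsingular whenever the transition matrix of the hidden chain is invertible, since $P$ is a subquotient of that matrix.

\begin{lemm}\label{le-basic}
Let $\mu$ have finite rank, and let $X\sim\mu$.
\begin{enumerate}
\item[(a)] We have $\ell P=\ell$ and $P\rho=\rho$. For each bounded function $\varphi$ of $(X_i)_{i<0}$, there is $\xi\in V^*$ such that $\E[\varphi\,;\,X_0\cdots X_{|w|-1}=w]=\xi M_w\rho$ for all $w$.
\item[(b)] If $\mu$ is ergodic, the only subspaces invariant under all the $M_a$ are $0$ and $V$.
\item[(c)] If $\mu$ is mixing, then $P^n\to\rho\ell$, and there are $C$ and $n_0$ such that, for all words $u,v$ and all $n\ge n_0$,
\[
\mu[uv]\le C\mu[u]\mu[v],\qquad \sum_{|w|=n}\mu[uwv]\ge\tfrac12\mu[u]\mu[v].
\]
\item[(d)] The one-sided tail $\sigma$-field of $X$ is finite, up to null sets.
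\end{enumerate}
\end{lemm}

\begin{proof}
(a) The two identities follow from the consistency of the marginals and from minimality. The last claim is clear when $\varphi$ depends on finitely many letters. It passes to $L^1$ limits because the $M_w\rho$ span $V$.

(b) By ergodicity and minimality, the Ces\`aro means of $P^n$ converge to $\rho\ell$. A nonzero invariant subspace contains a vector on which $\ell$ does not vanish. So it contains $\rho$, and equals $V$.

(c) The convergence follows from mixing and minimality. The forms $\ell M_u/\mu[u]$ are bounded, since their values on a basis made of vectors $M_w\rho$ are conditional probabilities. The vectors $M_v\rho/\mu[v]$ are bounded for the same reason. Both inequalities follow.

(d) For a stationary process with finitely many values, the past and future tail $\sigma$-fields coincide up to null sets \cite{RS}. By (a), the map $\varphi\mapsto\E[\varphi\mid (X_i)_{i\geq 0}]$, defined on bounded functions of the past, has finite rank. It fixes all the bounded tail functions.
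\end{proof}

\subsection{Invariant measures of finite rank}

\begin{theo}\label{th-unique}
Let $F$ be a PCA on any finite alphabet, and assume that some letter $o$ satisfies $\theta(u)(o)>0$ for all $u$. Then $F$ has at most one invariant measure of finite rank, and such a measure has a trivial one-sided tail.
\end{theo}

The principle, that noise makes two measures strictly closer, is that of the entropy method \cite{DLR,MT}. We use the Hellinger affinity in place of the relative entropy, because the measures need not be Gibbsian or have full support.

\begin{proof}
The average of two invariant measures of finite rank is again one. So it is enough to prove that such a measure $\mu$ has a trivial tail, since it is then ergodic.

Let $\mu_1,\dots,\mu_q$ be the conditional measures on the atoms of the tail. Choose $m\geq k$ such that $\sigma^m$ fixes every atom, and group the cells by blocks of length $m$. The $\mu_i$ become distinct mixing measures, of finite rank by Lemma \ref{le-basic}(a). The PCA now has two neighbors, and some letter, still denoted by $o$, is produced with probability at least $\varepsilon>0$ from every neighborhood. Each $\mu_iF$ is mixing and absolutely continuous with respect to $\mu$, so it is one of the $\mu_j$. As $\mu F=\mu$, the PCA permutes the $\mu_i$.

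Suppose that $q\ge2$. For two distinct measures $\nu,\nu'$ among the $\mu_i$, set
\[
a_n(\nu,\nu')=\sum_{|w|=n}\sqrt{\nu[w]\nu'[w]} .
\]
By Lemma \ref{le-basic}(c), the sequence $Ca_n$ is submultiplicative. So $\omega=\omega(\nu,\nu')=\lim a_n^{1/n}$ exists, and $a_n\ge\omega^n/C$. The two measures are mutually singular, so $a_n\to0$ and $\omega<1$. Both give a mass at least $\varepsilon^n$ to the word $o^n$, so $\omega>0$. We show that $\omega(\nu F,\nu'F)>\omega(\nu,\nu')$, which is impossible for a permutation of a finite set.

Realize $F$ as follows: each cell is \emph{forced} to $o$ with probability $\varepsilon$, and otherwise uses a residual transition function. Fix $N>n_0$ with $\omega^{1-N}>2C$, and cut the cells $1,\dots,jN$ into $j$ intervals of length $N$. Let $S$ be the set of those intervals in which all the cells are forced. Each interval belongs to $S$ with probability $\delta=\varepsilon^N$, independently. Given $S$, the output on $1,\dots,jN$ depends on the input only through $|S|+1$ intervals, separated by gaps of length $N-1$, of total length $jN+1-|S|(N-1)$. The affinity is jointly concave, and does not decrease when a Markov kernel is applied. With Lemma \ref{le-basic}(c), this gives
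\[
a_{jN}(\nu F,\nu'F)\ \ge\ \E\Bigl[2^{-|S|}C^{-|S|-1}\omega^{jN+1-|S|(N-1)}\Bigr]
=\frac{\omega^{jN+1}}{C}\Bigl(1-\delta+\delta\,\frac{\omega^{1-N}}{2C}\Bigr)^{j}.
\]
The last bracket is larger than $1$, and the claim follows by letting $j\to\infty$.
\end{proof}

\begin{cor}\label{co-dk}
If moreover $\theta(o,\dots,o)(o)=1$, the Dirac measure on $o^{\Z}$ is the only invariant measure of finite rank.
\end{cor}

In particular, the nontrivial invariant measures of Stavskaya's PCA and of the Domany--Kinzel PCA \cite{toom,DK}, with parameters smaller than $1$, are never hidden Markov chains.

\section{PCA of alphabet and neighborhood of size 2}

From now on, $\A=\{0,1\}$ and the neighborhood is $\{0,1\}$. We write $\theta^a_{xy}=\theta(x,y)(a)$ and $\theta_{xy}=\theta^1_{xy}$. The Bernoulli product measure of parameter $p$ is denoted by $\mu_p$.

\subsection{Conditions for a measure of finite rank to be invariant}

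Consider the following conditions, where $p\in(0,1)$:
\begin{eqnarray*}
(i)&& (1-p)\,\theta_{00}+p\,\theta_{01}=(1-p)\,\theta_{10}+p\,\theta_{11}=p,\\
(ii)&& (1-p)\,\theta_{00}+p\,\theta_{10}=(1-p)\,\theta_{01}+p\,\theta_{11}=p,\\
(iii)&& \theta_{00}\,\theta_{11}\,(1-\theta_{01})(1-\theta_{10})=\theta_{01}\,\theta_{10}\,(1-\theta_{00})(1-\theta_{11}).
\end{eqnarray*}
The next result is from \cite{bel}. See also \cite[Chapter 16]{toom}, \cite{MM} and \cite[Section 1]{CM}.

\begin{theo}\label{th-old}
The measure $\mu_p$ is invariant if and only if $(i)$ or $(ii)$ holds. A positive-rates PCA satisfying $(iii)$ has an invariant measure which is a stationary Markov chain of order one.
\end{theo}

Let $\D$ be the set of PCA for which $\theta_{01}=\theta_{10}$ is equal to exactly one of $\theta_{00}$ and $\theta_{11}$. It is contained in the union of two planes.

\begin{theo}\label{th-main}
Let $F$ be a positive-rates PCA, and let $\mu$ be an invariant measure of finite rank. If $F\in\D$, assume also that $\mu$ is nonsingular. Then $F$ satisfies $(i)$ or $(ii)$ for some $p\in(0,1)$, or $(iii)$, and $\mu$ is the Bernoulli or Markov measure of Theorem \ref{th-old}.
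\end{theo}

Thus, for positive rates outside $\D$, the three conditions are necessary and sufficient for the existence of a hidden Markov invariant measure, whatever the number of hidden states.

By Theorem \ref{th-unique}, $\mu$ is mixing, and it is enough to prove that one of the three conditions holds. The statement is unchanged if we exchange the two letters, or if we replace $F$ by its \emph{mirror image} $(\theta_{yx})$ and read $\mu$ backwards. Set $\lambda=\theta_{00}-\theta_{01}-\theta_{10}+\theta_{11}$. If $\lambda\neq0$, there are unique real numbers $c,s,t$ such that
\begin{equation}\label{eq-cst}
\theta_{xy}=c+\lambda(x-s)(y-t).
\end{equation}
This kind of factorization underlies the usual dualities for these PCA, see for instance \cite{KKST}. Condition $(i)$ reads $c=t=p$, and condition $(ii)$ reads $c=s=p$. With positive rates, $c=t$ is enough for $(i)$: the number $c$ is then a fixed point of the affine map sending $0$ to $\theta_{00}$ and $1$ to $\theta_{01}$, so it lies in $(0,1)$. Likewise, $c=s$ is enough for $(ii)$.

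The case $\lambda\ne0$, $s,t\notin\{0,1\}$ is Proposition \ref{pr-generic}. The other cases are covered by Propositions \ref{pr-one}, \ref{pr-linear} and \ref{pr-animal}.

\subsection{Computation of the image of a measure of finite rank}

Let $\x\in\F$ be the identity function. For $g\in\F$, let $\widehat g$ be its affine extension to $\R$, and let $g'=g(1)-g(0)$. Products in $\F$ are pointwise on $\{0,1\}$. When $\lambda\neq0$, set
\[
e_0=u_0=v_0=\one,\qquad e_1=\x-c,\qquad u_1=u=\lambda(\x-s),\qquad v_1=v=\x-t .
\]
By \eqref{eq-cst}, we have $\E[e_i(Y_0)\mid X]=u_i(X_0)v_i(X_1)$. So an invariant measure $\mu$ of finite rank satisfies, for all $n\geq1$,
\begin{equation}\label{eq-E}
\mu(e_{i_1}\otimes\cdots\otimes e_{i_n})=\ell_{i_1}M(f_{i_1i_2})\cdots M(f_{i_{n-1}i_n})\rho_{i_n},
\end{equation}
where
\begin{equation}\label{eq-horizontal}
f_{ij}=v_iu_j,\qquad \ell_i=\ell M(u_i),\qquad \rho_i=M(v_i)\rho .
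\end{equation}
The lines of the space-time diagram will satisfy an equation of the same form. So, in the rest of this subsection, $\mu$ is any ergodic measure of finite rank, $(e_0,e_1)$ is any basis of $\F$, and the $f_{ij}\in\F$, $\ell_i\in V^*$, $\rho_i\in V$ are arbitrary.

A \emph{graded representation} consists of two spaces $W_0,W_1$, of linear maps $A_{ij}:W_j\to W_i$, of forms $\ell_i\in W_i^*$ and of vectors $\rho_i\in W_i$. It computes the numbers $\ell_{i_1}A_{i_1i_2}\cdots A_{i_{n-1}i_n}\rho_{i_n}$. A pair of subspaces $(V_0,V_1)$ is \emph{stable} if $A_{ij}V_j\subset V_i$ for all $i,j$. Let $R$ be the smallest stable pair with $\rho_i\in R_i$, and let $K$ be the largest stable pair with $\ell_iK_i=0$. The representation is \emph{minimal} if $R=(W_0,W_1)$ and $K=0$. As in the ungraded case, $R/(R\cap K)$ is minimal and computes the same numbers. Two minimal representations computing the same numbers are isomorphic, by matching the vectors $A_{i_1i_2}\cdots A_{i_{n-1}i_n}\rho_{i_n}$.

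The right-hand side of \eqref{eq-E} is computed by the graded representation $A$ with spaces $(V,V)$ and maps $A_{ij}=M(f_{ij})$. The letters $R$ and $K$ will always refer to $A$. The left-hand side is computed by the graded representation $B$ given by
\[
B_i=\im M(e_i),\qquad B_{ij}=M(e_i)|_{B_j},
\]
with forms $\ell|_{B_i}$ and vectors $M(e_i)\rho$. It is minimal because $M$ is. So \eqref{eq-E} says that $B\simeq R/(R\cap K)$.

By Lemma \ref{le-basic}(b), we have $B_0+B_1=V$ and $\ker M(e_0)\cap\ker M(e_1)=0$. We say that the basis $(e_0,e_1)$ is \emph{split} if $\dim B_0+\dim B_1=\dim V$. In that case $V=B_0\oplus B_1$, and therefore
\begin{equation}\label{eq-split}
\text{the block matrix $(B_{ij})$, and $M(\alpha e_0+\beta e_1)$ for $\alpha\beta\ne0$, are invertible.}
\end{equation}

\begin{lemm}\label{le-stable}
Assume \eqref{eq-E}, and let $(V_0,V_1)$ be a stable pair of $A$.
\begin{enumerate}
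\item[(a)] If both rows of $(f_{ij})$ are bases of $\F$, then $V_0\cap V_1$ is $0$ or $V$. If both columns are bases, then $V_0+V_1$ is $0$ or $V$.
\item[(b)] Assume that all rows and columns are bases, and that $R\neq(V,V)$. Then $V=R_0\oplus R_1$, the basis $(e_0,e_1)$ is split, and $R_j$ can be identified with $B_j$ so that $M(f_{ij})|_{R_j}=B_{ij}$. With this identification,
\[
M(g)=\begin{pmatrix}g_{00}B_{00}&g_{01}B_{01}\\ g_{10}B_{10}&g_{11}B_{11}\end{pmatrix},\qquad\text{where } g=g_{0j}f_{0j}+g_{1j}f_{1j}\ \ (j=0,1).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Both $M(f_{i0})$ and $M(f_{i1})$ send $V_0\cap V_1$ into $V_i$. If the rows are bases, $V_0\cap V_1$ is thus invariant under every $M(g)$. Both $M(f_{0j})$ and $M(f_{1j})$ send $V_j$ into $V_0+V_1$. If the columns are bases, $V_0+V_1$ is thus invariant. We conclude with Lemma \ref{le-basic}(b).

(b) By (a), a stable pair other than $0$ and $(V,V)$ consists of two complementary subspaces. This applies to $R$. The stable pair $R\cap K$ is strictly contained in $R$, since $B\neq 0$, so it vanishes. Hence $B\simeq R$. The formula for $M(g)$ follows by linearity in $g$.
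\end{proof}

The case $K\neq0$ reduces to the previous one by transposition. Indeed, the measure $\mu$ read backwards has the transposed representation. It satisfies \eqref{eq-E} with $f_{ji}$ in place of $f_{ij}$, and its pair $R$ is the annihilator of $K$.

The next lemma will be used both for the invariant measure and for the lines.

\begin{lemm}\label{le-key}
Let $h,w\in\F$ be nonconstant, and let $\tau\in\R$. Assume that the basis $(\one,h)$ is split, and that, in some decomposition of $V$ independent of $g$,
\[
M(g)=\begin{pmatrix}\widehat g(\tau)\,B_{00}&\widehat{gw}(\tau)\,B_{01}\\ g'\,B_{10}&(gw)'\,B_{11}\end{pmatrix}\qquad\text{for all } g\in\F,
\]
where $B$ is associated with $(\one,h)$. Then $\widehat h(\tau)=0$.
\end{lemm}

\begin{proof}
Set $n_0=\rk P$ and $n_1=\rk M(h)$. The matrix $P=M(\one)$ is block triangular, with diagonal blocks $B_{00}$ and $w'B_{11}$. But $B_{00}=P|_{\im P}$ already has all the nonzero eigenvalues of $P$, with their multiplicities, and $1$ is one of them. So $B_{11}=M(h)|_{\im M(h)}$ is nilpotent, and so is $M(h)$.

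Suppose that $\widehat h(\tau)\ne0$. If $n_1=0$ or $\widehat{hw}(\tau)=0$, then $\widehat h(\tau)$ is an eigenvalue of $M(h)$, which is impossible. So $n_1\ge1$ and $\widehat{hw}(\tau)\neq0$. We now apply \eqref{eq-split} to three functions $g$.

First take $g\ne0$ with $\widehat{gw}(\tau)=0$. Then $M(g)$ is block triangular with a nilpotent diagonal block, so it is singular. As $g$ is not proportional to $h$, it is constant. Thus $\widehat w(\tau)=0$, the matrix $P$ is block diagonal, and
\begin{equation}\label{eq-ranks}
\rk B_{00}+\rk B_{11}=n_0 .
\end{equation}
Next take $g=\x-\tau$, which is proportional to neither $\one$ nor $h$. The matrix $M(g)$ is invertible and its upper left block vanishes. So $B_{10}$ is injective and $B_{01}$ is surjective. Last, take $g\neq0$ with $(gw)'=0$. This function is not constant, and there are two cases.

If $g$ is not proportional to $h$, then $M(g)$ is invertible and its lower right block vanishes. So $B_{01}$ is injective, $n_0=n_1$, and both off-diagonal blocks of $M(h)$ are invertible. Since $M(h)$ has rank $n_1$, the Schur complement of its upper right block vanishes. So $B_{10}$ is a multiple of $B_{11}B_{01}^{-1}B_{00}$. This is impossible, since $B_{11}$ is nilpotent.

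If $g$ is proportional to $h$, the lower right block of $M(h)$ vanishes, and $\ker M(h)=0\oplus\ker B_{01}$. This kernel has dimension $n_0$. Since $(B_{ij})$ is invertible, $B_{11}$ is injective on $\ker B_{01}$. By \eqref{eq-ranks}, we get $B_{00}=0$, although $1$ is an eigenvalue of $B_{00}$.
\end{proof}

\subsection{Generic parameters}

\begin{prop}\label{pr-generic}
Theorem \ref{th-main} holds if $\lambda\ne0$ and $s,t\notin\{0,1\}$.
\end{prop}

\begin{proof}
We use \eqref{eq-E} and \eqref{eq-horizontal}. The functions $u$ and $v$ are nonconstant and do not vanish, so the rows and columns of $(f_{ij})$ are bases.

Assume that $R\neq(V,V)$. In Lemma \ref{le-stable}(b), we have $g=g_{00}+g_{10}(\x-t)$ and $g/u=g_{01}+g_{11}(\x-t)$. So Lemma \ref{le-key} applies with $h=\x-c$, $w=1/u$ and $\tau=t$. It gives $c=t$, which is $(i)$. Up to a rescaling of the second space, the transpose of $A$ is the graded representation attached to the mirror image of $F$. So $K\ne0$ gives $(ii)$.

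There remains the case $B\simeq A$. Then $B_0=B_1=V$, the matrix $P$ is invertible, and there are automorphisms $G_0,G_1$ of $V$ with $A_{ij}=G_iM(e_i)G_j^{-1}$. Since $A_{00}=P$, the matrix $G_0$ commutes with $P$. Hence $G_0G_1^{-1}=P^{-1}A_{01}$, and
\[
A_{11}=A_{10}P^{-1}A_{01},\qquad G_0M(e_1)G_0^{-1}=P^{-1}A_{01}A_{10}.
\]
Set $\Pi=P^{-1}M(\x)$, so that $M(g)=P\,\widehat g(\Pi)$. The first identity reads $\widehat{uv}(\Pi)=\widehat v(\Pi)\widehat u(\Pi)$, that is, $\Pi^2=\Pi$. Set $\Pi_1=\Pi$, $\Pi_0=I-\Pi$ and $\widetilde\Pi_a=P^{-1}\Pi_aP$. The second identity reads
\[
G_0\Pi G_0^{-1}=c+\widehat u(\widetilde\Pi_1)\,\widehat v(\Pi_1)=\sum_{a,b}\theta_{ab}\,\widetilde\Pi_a\Pi_b .
\]
So the last sum, call it $\Pi^*$, is a projection.

Over $\mathbb{C}$, two projections have a common invariant subspace of dimension $1$ or $2$ (compare \cite{halmos}). Indeed, $(\Pi_1-\widetilde\Pi_1)^2$ commutes with both, and if $y$ is a common eigenvector of this operator and of $\Pi_1$, the span of $y$ and $\widetilde\Pi_1y$ is invariant. The two projections have no common eigenvector, since $\Pi^*$ would multiply it by some $\theta_{ab}\in(0,1)$. So we get an invariant plane on which both have rank one. On this plane, let $(q_{ab})$ be the matrix of the identity, from an eigenbasis of $\Pi_1$ to an eigenbasis of $\widetilde\Pi_1$. Its four entries are nonzero. In the same bases, $\Pi^*$ and $I-\Pi^*$ have matrices $(\theta_{ab}q_{ab})$ and $((1-\theta_{ab})q_{ab})$. They are nonzero complementary projections, so both determinants vanish:
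\[
\frac{\theta_{00}\theta_{11}}{\theta_{01}\theta_{10}}=\frac{q_{01}q_{10}}{q_{00}q_{11}}=\frac{(1-\theta_{00})(1-\theta_{11})}{(1-\theta_{01})(1-\theta_{10})}.
\]
This is $(iii)$.
\end{proof}

\section{The exceptional line of the space-time diagram}

Under $(i)$, Mairesse and Marcovici \cite{MM} proved that every line of the stationary diagram of $\mu_p$ is i.i.d., except possibly those parallel to $(X^n_{-n})_{n\in\Z}$, which have angle $2\pi/3$ in their figures. If $(ii)$ also holds, these lines are i.i.d.\ too. They gave an example in which $(X^n_{-n})$ is not a Markov chain of order one. A similar exceptional direction occurs in controlled circuits, where its correlations are argued to be hard to compute \cite{KBP}. Finite matrix product forms for time-like lines of circuits are studied in \cite{HK}.

\begin{theo}\label{th-line}
Let $F$ satisfy $(i)$ for some $p\in(0,1)$, with rates in $[0,1]$. In the stationary diagram of $\mu_p$, the law of $(X^n_{-n})_{n\in\Z}$ has finite rank if and only if one of the following holds:
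\begin{itemize}
\item $F$ satisfies $(ii)$ for the same $p$, in which case the line is i.i.d.;
\item $\theta_{00}=\theta_{10}$ and $\theta_{01}=\theta_{11}$, in which case the line is a Markov chain.
\end{itemize}
\end{theo}

The field $(X^n_{-i-n})_{i,n}$ is a diagram of the mirror image of $F$. So we may study the \emph{column} $(X^n_0)_{n\in\Z}$ instead. We need two preliminary results, which will be used again in Section 5. Set $h(y)=\theta_{1y}-\theta_{0y}$.

\begin{lemm}\label{le-column}
Let $\mu$ be an invariant measure which is shift-invariant and has a trivial one-sided tail. Let $\nu$ be the law of a column of its stationary diagram. Assume that a column almost surely takes a value $y$ with $|h(y)|<1$. Then $\nu$ is ergodic. If $\nu$ has finite rank, it satisfies \eqref{eq-E} with
\begin{equation}\label{eq-vertical}
e_i=\one_{\{i\}},\qquad f_{ij}(y)=\theta^j_{iy},\qquad \rho_0=\rho_1=\rho ,
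\end{equation}
where $\ell_i$ is given by $\ell_iM_w\rho=\P(X_0^0=i,\ X_1^0\cdots X_1^{|w|-1}=w)$.
\end{lemm}

\begin{proof}
Realize the diagram with i.i.d.\ uniform variables, by $X^{n+1}_k=\one\{U^n_k<\theta_{X^n_kX^n_{k+1}}\}$. The variables $(U^n_j)_{n\in\Z,\,j\le k}$ are independent of the column $k+1$. Given $X^n_{k+1}=y$, the update ignores $X^n_k$ with probability $1-|h(y)|$. By stationarity, this almost surely happens at arbitrarily early times. So $X^n_k$ is a function of $(X^m_{k+1},U^m_k)_{m<n}$.

An invariant event of the column $0$ is therefore an invariant event of the product of the column $k$ with an independent i.i.d.\ process. It is thus almost surely equal to an invariant event of the column $k$, which is measurable with respect to $(X^0_j,(U^n_j)_{n\ge0})_{j\ge k}$. This holds for all $k$. The tail of this sequence is trivial, because it is the product of $\mu$ with an independent i.i.d.\ sequence. So $\nu$ is ergodic.

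Given the column $1$, the column $0$ is a Markov chain with transition probabilities $f_{ij}(X^n_1)$, and $\P(X^0_0=i\mid (X^n_1)_n)$ depends only on $(X^n_1)_{n<0}$. As the column $1$ also has law $\nu$, Lemma \ref{le-basic}(a) provides $\ell_i$ and gives \eqref{eq-E}.
\end{proof}

\begin{prop}\label{pr-column}
Assume that $\lambda\neq0$ and $c,s\notin\{0,1\}$. Let $\nu$ be an ergodic measure of finite rank satisfying \eqref{eq-E} with the data \eqref{eq-vertical}. If $K=0$, then $c=t$. If $K\neq0$ and the rates are positive, then $(iii)$ holds.
\end{prop}

\begin{proof}
The rows of $(f_{ij})$ are bases because $f_{i0}+f_{i1}=\one$ and $f_{i1}'=\lambda(i-s)\ne0$. The columns are bases because $\det(\theta^1_{iy})=\lambda c$ and $\det(\theta^0_{iy})=-\lambda(1-c)$. Since $\rho\in R_0\cap R_1$, Lemma \ref{le-stable}(a) gives $R=(V,V)$.

Assume that $K=0$, so that $B\simeq A$. View the block matrix $\mathbf A=(A_{ij})$ as an operator on $V\oplus V=\F\otimes V$, and let $g\in\F$ act on this space by $\mathrm{diag}(g(0),g(1))$. The image of $\mathbf B=(B_{ij})$ is the set of pairs $(M_0y,M_1y)$, $y\in V$. On this copy of $V$, the operator $\mathbf B\circ g$ acts as $M(g)$. So $M(g)$ is similar to the restriction of $\mathbf A\circ g$ to $\im\mathbf A$, through an isomorphism independent of $g$.

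Set $w=\x-s$, and note that $h=\lambda(\x-t)$. By \eqref{eq-cst}, we have $\sum_jf_{ij}\,g(j)=\widehat g(c)+(i-s)\,g'h$. Hence
\[
\mathbf A(g\otimes y)=\widehat g(c)\ \one\otimes Py+g'\ w\otimes M(h)y\qquad(g\in\F,\ y\in V).
\]
It follows that $\im\mathbf A=(\one\otimes\im P)\oplus(w\otimes\im M(h))$. This space has the dimension of $V$, so the basis $(\one,h)$ is split. Applying the displayed formula to $g\otimes y_0+gw\otimes y_1$, we find that $\mathbf A\circ g$ has the block form of Lemma \ref{le-key}, with $\tau=c$. So $\widehat h(c)=0$, that is, $c=t$.

Assume now that $K\ne0$ and that the rates are positive. Apply Lemma \ref{le-stable}(b) to the transposed representation. The basis $(e_0,e_1)$ is split, and the $f_{ij}$ are positive functions. By \eqref{eq-split}, the $M(f_{ij})$ are invertible, so the four maps $B_{ij}$ are injective. They are therefore invertible, of a common size $n\geq1$. Fix $y\in\{0,1\}$ and take $g=e_{1-y}$. Evaluating $g=g_{0j}f_{j0}+g_{1j}f_{j1}$ at $y$, we get $g_{0j}/g_{1j}=-\theta_{jy}/(1-\theta_{jy})$, both coefficients being nonzero. The matrix $M(g)$ has rank $n$, so its Schur complement vanishes:
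\[
B_{10}B_{00}^{-1}B_{01}=\frac{g_{00}\,g_{11}}{g_{10}\,g_{01}}\,B_{11}=\frac{\theta_{0y}(1-\theta_{1y})}{(1-\theta_{0y})\theta_{1y}}\,B_{11}.
\]
The last ratio is thus the same for $y=0$ and $y=1$. This is $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-line}]
In the first case the line is i.i.d.\ by \cite{MM}, and in the second case it is clearly a Markov chain. Under $(i)$, the second case is equivalent to $\lambda=0$. After taking the mirror image, we have to prove the following: if $(ii)$ holds, $\lambda\neq0$ and $(i)$ fails, then the column does not have finite rank. Here $c=s=p\neq t$.

We first check the hypothesis of Lemma \ref{le-column}. If $|h(0)|=|h(1)|=1$, then $h(0)=-h(1)$ and $t=1/2$. One of the maps $x\mapsto\theta_{xy}$ is then $x\mapsto1-x$, which forces $p=1/2=t$. So $|h(y)|<1$ for some $y$. Let $q_a$ be the probability that a column is constantly equal to $a$. The variable $X_0^0$ is independent of $(X_1^n)_{n\ge0}$, so
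\[
q_a=\mu_p[a]\ \E\prod_{n\ge0}\theta^a_{aX^n_1}.
\]
We have $\theta^a_{ay}=1$ for at most one $y$, and a nonconstant column almost surely takes both values infinitely often. So $q_a\le\mu_p[a]\max(q_0,q_1)$, which gives $q_0=q_1=0$. Thus a column almost surely takes both values.

Suppose that the column has finite rank. By the same independence, $\ell_i=\mu_p[i]\,\ell$. So $\ell$ vanishes on $K_0+K_1$, and $K=0$ by Lemma \ref{le-stable}(a). Proposition \ref{pr-column} gives $c=t$, a contradiction.
\end{proof}

\section{Degenerate parameters}

In this section, $F$ has positive rates and $\mu$ is an invariant measure of finite rank. If $\lambda\neq0$ and $s$ or $t$ belongs to $\{0,1\}$, then $c$ is one of the rates, so $c\in(0,1)$.

\subsection{Two equal rates}

Here Lemma \ref{le-stable}(b) is not available. We transfer the problem to a column.

\begin{prop}\label{pr-one}
Theorem \ref{th-main} holds if $\lambda\ne0$ and exactly one of $s,t$ belongs to $\{0,1\}$.
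\end{prop}

\begin{proof}
By symmetry, assume that $t\in\{0,1\}$. We use \eqref{eq-E} and \eqref{eq-horizontal}. The function $u$ does not vanish, so both columns of $(f_{ij})$ are bases, and $uv$ is a nonzero multiple of $v$.

Assume that $K\ne0$. Then $K_0+K_1=V$ by Lemma \ref{le-stable}(a). The map $M(v)$ sends both $K_0$ and $K_1$ into $K_1$, so $A_{10}$ and $A_{11}$ take their values in $K_1$. Hence \eqref{eq-E} vanishes whenever $i_k=1$ for some $k<n$. Taking $i_n=0$, we see that every nonempty product of distinct variables $X_k-c$ has mean zero. So $\mu=\mu_c$, and Theorem \ref{th-old} applies.

Assume that $K=0$. We show that the column has finite rank. Each $\xi\in V^*$ defines a signed measure $\bar\xi$ on $\A^{\N}$, by $\bar\xi[w]=\xi M_w\rho$. Let $\mathcal W$ be the finite-dimensional space spanned by the measures $\delta_a\otimes\bar\xi$. It contains the marginal of $\mu$ on $\N$. The PCA acts on $\A^{\N}$, and
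\[
\bigl((\delta_a\otimes\bar\xi)F\bigr)(e_{i_0}\otimes\cdots\otimes e_{i_n})=u_{i_0}(a)\ \xi A_{i_0i_1}\cdots A_{i_{n-1}i_n}\rho_{i_n}.
\]
Fix $i_0$. Since $K=0$, the form $\xi$ is a linear combination of $\ell_{i_0}$ and of forms $\ell_{j_1}A_{j_1j_2}\cdots A_{j_mi_0}$. By \eqref{eq-E}, the right-hand side therefore equals $\eta M(e_{i_1})\cdots M(e_{i_n})\rho$, for some $\eta\in V^*$ depending only on $a$, $\xi$ and $i_0$. So $(\delta_a\otimes\bar\xi)F\in\mathcal W$.

Let $L_a$ be the operator which restricts a measure to $\{x_0=a\}$ and then applies $F$. We have shown that $L_0$ and $L_1$ preserve $\mathcal W$. Now $\P(X^0_0=a_0,\dots,X^n_0=a_n)$ is the total mass of $\mu L_{a_0}\cdots L_{a_n}$, so the column has finite rank.

Lemma \ref{le-column} applies, by Theorem \ref{th-unique} and because $|h|<1$. Since $c\neq t$, Proposition \ref{pr-column} gives $(iii)$.
\end{proof}

\subsection{PCA with linear equations for the correlations}

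For the next two families, the three-point function solves a linear recurrence in a quadrant. The argument below uses the two involutions of the kernel, as is customary for walks in the quarter plane \cite{FIM}.

Let $\beta,\gamma$ be nonzero real numbers with $|\beta|+|\gamma|<1$. The equation $(\beta+\gamma z)(\beta+\gamma/z)=1$ has two real roots, inverse of each other. Let $z$ be the one with $|z|<1$. Set $\pi_0=\beta$ and $\pi_1=\gamma$.

\begin{lemm}\label{le-three}
Let $G:\N^2\to\R$ satisfy $G(0,n)=G(n,0)=\kappa z^n$ for all $n$, with $\kappa\neq0$, and
\begin{equation}\label{eq-rec}
G(m,n)=\sum_{a,b,d\in\{0,1\}}\pi_a\pi_b\pi_d\ G(m+b-a,\,n+d-b)\qquad(m,n\ge1).
\end{equation}
Then $G$ cannot be written as $G(m,n)=\xi T^{m-1}ET^{n-1}\eta$ for $m,n\geq1$, with finite matrices and with $T$ of spectral radius smaller than $1$.
\end{lemm}

\begin{proof}
Suppose that it can. For large $m$ and $n$, we have $G(m,n)=\sum_{(x,y)\in\Lambda}p_{x,y}(m,n)x^my^n$. Here $\Lambda$ is a finite set of complex pairs with $0<|x|,|y|<1$, and the $p_{x,y}$ are nonzero polynomials. Taking the terms of highest degree in \eqref{eq-rec}, we see that each pair of $\Lambda$ satisfies
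\begin{equation}\label{eq-kernel}
(\beta+\gamma/x)(\beta+\gamma x/y)(\beta+\gamma y)=1 .
\end{equation}
When $y$ is fixed and $\beta+\gamma y\neq0$, this is a quadratic equation in $x$, whose roots have product $y$.

For every $m\ge0$ and all large $n$, we can also write $G(m,n)=\sum_y G_y(m,n)y^n$, with $G_y(m,\cdot)$ a polynomial of bounded degree. Fix $y$ such that $G_y\neq0$. Let $d_y$ be the largest degree of these polynomials, and let $\alpha(m)$ be the coefficient of $n^{d_y}$. By \eqref{eq-rec}, for $m\geq1$,
\[
\alpha(m)=(\beta+\gamma y)\Bigl(\beta\gamma\,\alpha(m-1)+\bigl(\beta^2+\gamma^2/y\bigr)\alpha(m)+(\beta\gamma/y)\,\alpha(m+1)\Bigr).
\]
The characteristic equation of this recurrence is \eqref{eq-kernel}. Moreover, $\alpha(0)=0$ unless $y=z$ and $d_y=0$.

Let $(x,y)\in\Lambda$, and assume that $y\ne z$ or $d_y\geq1$. Then $\alpha(m)$ is a nonzero multiple of $x^m-(y/x)^m$, or of $mx^m$ if $y=x^2$. So $(y/x,y)\in\Lambda$, and in particular
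\begin{equation}\label{eq-ineq}
|y|<|x|\qquad\text{if $(x,y)\in\Lambda$, and $y\neq z$ or $d_y\ge1$.}
\end{equation}
The hypotheses are symmetric under the exchange of $m$ with $n$ and of $\beta$ with $\gamma$. So, if $(x,y)\in\Lambda$ and $x\ne z$, then $(x,x/y)\in\Lambda$ and $|x|<|y|$. If in addition $x=y^2$, then $p_{x,y}$ has a positive degree in $n$.

Since $\kappa\neq0$, we have $G_z\ne0$. Since $\beta+\gamma z\neq0$, the corresponding sequence $\alpha$ is not eventually zero. So $\Lambda$ contains a pair $(x,z)$. We have $x\ne z$, because the left-hand side of \eqref{eq-kernel} equals $\beta+\gamma$ at $(z,z)$. Hence $(x,x/z)\in\Lambda$, and $|x|$ is smaller than both $|z|$ and $|x/z|$. If $x/z\neq z$, this contradicts \eqref{eq-ineq} for the pair $(x,x/z)$. If $x/z=z$, then $d_z\ge1$, and this contradicts \eqref{eq-ineq} for the pair $(x,z)$.
\end{proof}

\begin{prop}\label{pr-linear}
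Theorem \ref{th-main} holds if $\lambda=0$, and if $\lambda\neq0$ and $\{s,t\}=\{0,1\}$.
\end{prop}

\begin{proof}
Let $X\sim\mu$, and let $Y$ be its image. Set $p=\E X_0$, $\zeta_i=X_i-p$, $\Gamma(n)=\E[\zeta_0\zeta_n]$ and $\Gamma(m,n)=\E[\zeta_0\zeta_m\zeta_{m+n}]$. With $E=M(\x-p)$ and $T=P-\rho\ell$, we have $\ell E\rho=0$, so
\[
\Gamma(m,n)=\ell E\,T^{m-1}E\,T^{n-1}E\rho\qquad(m,n\ge1).
\]
The spectral radius of $T$ is smaller than $1$, by Lemma \ref{le-basic}(c).

Assume that $\lambda=0$. Then $\E[Y_i-p\mid X]=\beta\zeta_i+\gamma\zeta_{i+1}$, where $|\beta|+|\gamma|=\max\theta_{xy}-\min\theta_{xy}<1$. If $\beta\gamma=0$, then $(iii)$ holds. If $p=1/2$, then $\theta_{11}=1-\theta_{00}$ and $\theta_{10}=1-\theta_{01}$, and $(iii)$ holds again. Otherwise, invariance gives
\begin{equation}\label{eq-two}
\Gamma(n)=(\beta^2+\gamma^2)\Gamma(n)+\beta\gamma\bigl(\Gamma(n-1)+\Gamma(n+1)\bigr)
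\end{equation}
for $n\ge1$. As $\Gamma$ is bounded, $\Gamma(n)=p(1-p)z^n$. Invariance also gives \eqref{eq-rec} for $G(m,n)=\Gamma(m,n)$. Since $\zeta_0^2=(1-2p)\zeta_0+p(1-p)$, the boundary condition holds with $\kappa=(1-2p)p(1-p)\ne0$. This contradicts Lemma \ref{le-three}.

Assume that $\{s,t\}=\{0,1\}$. By symmetry, $\theta_{xy}=c+b\,x(1-y)$ with $0<|b|<1$. Set $\epsilon_i=X_i-c$. The product $(Y_i-c)(Y_{i+1}-c)$ has conditional mean zero given $X$. By invariance, $\epsilon_i\epsilon_{i+1}$ is thus orthogonal to every function of the other cells. With $\beta=b(1-c)$ and $\gamma=-bc$, we have $|\beta|+|\gamma|<1$ and
\[
\E[Y_i-c\mid X]=bc(1-c)+\beta\epsilon_i+\gamma\epsilon_{i+1}-b\,\epsilon_i\epsilon_{i+1}.
\]
Taking expectations, we get $\delta:=p-c=bc(1-c)/(1-\beta-\gamma)\ne0$, and then
\[
\E[Y_i-p\mid X]=\beta\zeta_i+\gamma\zeta_{i+1}-b\,\epsilon_i\epsilon_{i+1}.
\]
The last term does not contribute to the correlations of cells at mutual distance at least $2$. So \eqref{eq-two} holds for $n\ge2$, and \eqref{eq-rec} holds for $G(m,n)=\Gamma(m+1,n+1)$. From $\zeta_0\zeta_1=\epsilon_0\epsilon_1-\delta(\zeta_0+\zeta_1)-\delta^2$, we get $\Gamma(1)=-\delta^2$, hence $\Gamma(n)=-\delta^2z^{n-1}$ for $n\geq 1$. The same identity gives
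\[
G(0,n)=G(n,0)=-\delta\bigl(\Gamma(n+1)+\Gamma(n+2)\bigr)=\delta^3(1+z)\,z^n .
\]
This contradicts Lemma \ref{le-three} again.
\end{proof}

\subsection{The PCA of directed animals}

The only case left is $\lambda\neq0$ and $s=t\in\{0,1\}$, that is, $F\in\D$. The next proposition completes the proof of Theorem \ref{th-main}.

\begin{prop}\label{pr-animal}
A positive-rates PCA of $\D$ has no nonsingular invariant measure of finite rank.
\end{prop}

\begin{proof}
Exchanging the letters if needed, we have $\theta_{xy}=c+\lambda xy$. Suppose that $P$ is invertible, and set $Q=M(\x)$ and $H=Q-cP$. Given $X$, the mean of $(Y_1-c)\cdots(Y_j-c)$ is $\lambda^jX_1\cdots X_{j+1}$ for $j\geq1$. So invariance gives
\[
\ell\,(H^{j_1}P)\cdots(H^{j_n}P)\,\rho=\ell\,\Psi_{j_1}\cdots\Psi_{j_n}\,\rho\qquad(j_1,\dots,j_n\ge0),
\]
where $\Psi_0=P$ and $\Psi_j=\lambda^jQ^{j+1}$ for $j\geq1$. The left-hand side is a minimal representation over the alphabet $\N$, because $P\rho=\rho$ and $P$ is invertible. The right-hand side has the same dimension. So there is an automorphism $G$ with $GH^jPG^{-1}=\Psi_j$ for all $j$.

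Set $\Pi_i=P^iQP^{-i-1}$. For $j=0,1,2$, we obtain $GP=PG$, $GHG^{-1}=\lambda Q^2P^{-1}$ and $Q^2P^{-1}Q^2=Q^3$. In terms of the $\Pi_i$, this gives
\begin{equation}\label{eq-animal}
G\Pi_iG^{-1}=c+\lambda\Pi_i\Pi_{i+1},\qquad \Pi_0(\Pi_1^2-\Pi_1)\Pi_2=0 .
\end{equation}
The $\Pi_i$ are all similar. Set $m_a=\dim\ker(\Pi_i-a)$ and $r=\dim V$. By the first identity,
\[
m_c=\dim\ker\Pi_0\Pi_1=m_0+\dim(\ker\Pi_0\cap\im\Pi_1).
\]
By the second one, the space $W=\im\bigl((\Pi_1-1)\Pi_1\Pi_2\bigr)$ lies in $\ker\Pi_0\cap\im\Pi_1$. Since $m_0+m_1+m_c\le r$, we get
\[
m_0\ \le\ r-m_c-m_1\ \le\ \dim W\ \le\ m_c-m_0\ \le\ m_0 .
\]
So equality holds throughout. The $\Pi_i$ are diagonalizable, with eigenvalues in $\{0,1,c\}$. Moreover $m_c=2m_0$, and $\ker\Pi_0=W\subset\im(\Pi_1^2-\Pi_1)=\ker(\Pi_1-c)$. Conjugating by powers of $P$, we see that $\Pi_{i+1}=c$ on $\ker\Pi_i$ for all $i$.

If $m_0=0$, then $\Pi_0=I$ and $\mu=\mu_1$, which is not invariant. So there is $y\ne0$ in $\ker\Pi_2$. It satisfies $\Pi_1\Pi_2y=\Pi_2\Pi_3y=0$. By \eqref{eq-animal}, both $\Pi_1$ and $\Pi_2$ multiply $G^{-1}y$ by $c$. By \eqref{eq-animal} again, $c+\lambda c^2$ is then an eigenvalue of $\Pi_1$. But $c+\lambda c^2=(1-c^2)\theta_{00}+c^2\theta_{11}$ lies in $(0,1)$ and differs from $c$.
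\end{proof}

\section{Related open issues}

We have not been able to remove the nonsingularity assumption on $\D$, although we expect it to be unnecessary. When $P$ is singular, the two representations compared in the proof of Proposition \ref{pr-animal} are no longer minimal, and the dimension count breaks down. The family $\D$ contains the PCA that count directed animals by area and perimeter \cite{BM,marckert}, among them the family $\theta_{00}=\theta_{01}=\theta_{10}=a$, $\theta_{11}=1-a$ singled out in \cite{MM}. Marckert \cite{marckert} looked for a finite matrix product form of their invariant measures on rings, and did not find one. Proposition \ref{pr-animal} shows that on $\Z$, any such form must involve a singular matrix $P$.

For PCA with vanishing rates, Corollary \ref{co-dk} and Theorem \ref{th-line} cover the directed percolation models and the exceptional line, but we have not classified all the invariant measures of finite rank. Finally, our results exclude finite matrices only. They leave open the existence of useful representations by infinite matrices, both for the invariant measure and for the exceptional line.

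\end{document}
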